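\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bz}{{\bar z}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[A short proof of Pfeifle's bound]{A short proof of Pfeifle's bound
  for roots of polynomials with nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Pfeifle proved that the non-real roots of the polynomials with
  nonnegative coefficients in the binomial coefficient basis fill out
  the region enclosed by the outermost oval of an explicit real
  algebraic curve. We give a short, self-contained proof. It rests on
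  one count: on each line through $-1/2$, the intermediate value
  theorem finds as many points of the curve as its degree allows. This
  shows at once that the curve is smooth, that its ovals are nested,
  and that the outermost one bounds the roots. As an application, we
  confirm a conjecture of Braun and Develin on the largest imaginary
  part of a root.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a lattice polytope of dimension $d\ge1$. By a theorem of
Stanley~\cite{Stanley}, its Ehrhart polynomial has the form
\[
  f \ = \ \sum_{j=0}^d a_j b_j,
  \qquad\text{where}\quad
  b_j \ = \ b_j(z) \ = \ \binom{z+d-j}{d}
  \quad\text{and}\quad a_j\ge0 .
\]
We fix $d$ and call any nonzero polynomial of this form
\emph{admissible}. Its degree is exactly~$d$. A bound for the roots of
admissible polynomials is in particular a bound for the roots of
Ehrhart polynomials.

Beck, De~Loera, Develin, Pfeifle and Stanley~\cite{BDDPS} confined the
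real roots to $[-d,d-1]$ and gave a first bound for the complex ones.
Braun~\cite{Braun} obtained a bound quadratic in~$d$ from the
observation that $z$ is not a root if all the numbers $b_j(z)$ lie in an
open half-plane bounded by a line through~$0$. Braun and
Develin~\cite[Section~3]{BD} added up the angles between consecutive
values $b_j(z)$, and noted that the non-real roots are bounded by the
locus where this sum equals~$\pi$. They determined that locus for $d=2$
and plotted it for $d=3$ and $d=7$.

Pfeifle~\cite[Theorem~4.11]{Pfeifle} identified the boundary for every
$d$ as the outermost oval of an algebraic curve. The proof there
constructs a Gale dual of the $b_j(z)$, whose minors define a curve for
each pair of basis elements. It shows by computing partial derivatives
that these curves are smooth, describes their ovals by angle sums,
proves inclusions between the ovals of different curves, and follows the
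cone spanned by the $b_j(z)$ across the resulting regions
\cite[Propositions~4.4, 4.5, 4.8 and Corollary~4.9]{Pfeifle}.

In this paper we prove the whole of that theorem using a single curve,
with no Gale dual and without computing a derivative. We do not treat
the other bases or the additional linear constraints that are also
studied in~\cite{Pfeifle}. Section~\ref{sec:basis} characterizes the
roots, and Section~\ref{sec:curve} analyzes the curve and completes the
proof. Section~\ref{sec:application} contains the application to the
conjecture of Braun and Develin.

\subsection{Outline of the method}

Write $z=x+iy$. We work throughout with the $d$ numbers
$u_k=(z-k)(\bz+d-k)$, $0\le k\le d-1$, which all have the same imaginary
part~$dy$.

\begin{itemize}
\item For $y>0$, the argument of $u_k$ is the angle from $b_k(z)$ to
  $b_{k+1}(z)$. The point $z$ is a root of an admissible polynomial
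  exactly when the sum $\Theta$ of these angles is at least~$\pi$.

\item The curve is the zero set of $\Imag(u_0\cdots u_{d-1})/y$, a
  polynomial in $x,y$ of degree $2d-2$. In the upper half-plane it is
  the set where $\Theta$ is a multiple of~$\pi$.

\item Along a ray from $-\frac12$ into the upper half-plane, $\Theta$
  goes from $d\pi$ to~$0$. This gives $d-1$ points of the curve on the
  ray, and by symmetry $2d-2$ on the line. The degree leaves no room for
  further or multiple intersections.
\end{itemize}

The first step is the criterion of Braun and Develin; we include a
proof. The curve, its description by angle sums, and the idea of looking
at it along rays are from~\cite[Section~4]{Pfeifle}. Finding real zeros
from the variation of an argument is the classical Hermite--Biehler
technique, and the link between nested ovals and real-rootedness on the
lines through a point is well known; see~\cite[Section~5]{HV}. Our
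contribution is to notice that the degree count applies here and
replaces all further geometric analysis. The result is as follows.

\begin{theoremstar}[Pfeifle]
  Let $d\ge1$, and let $\DD\subset\CC$ be the zero set of
  \begin{equation}\label{eq:curve}
    \frac{\binom{z}{d}\overline{\binom{z+d}{d}}
      -\overline{\binom{z}{d}}\binom{z+d}{d}}{z-\bz},
  \end{equation}
  which is a real-valued polynomial of degree $d-1$ in each of $z$
  and~$\bz$.
  \begin{enumerate}
  \item[(a)] $\DD$ is a smooth curve made up of $d-1$ nested ovals. Let
    $\Omega$ be the closed region enclosed by the outermost one, with
    $\Omega=\emptyset$ if $d=1$.
  \item[(b)] A non-real number is a root of some admissible polynomial
    if and only if it lies in~$\Omega$.
  \item[(c)] A real number is a root of some admissible polynomial if
    and only if it lies in $[-d,d-1]$. This interval contains
    $\Omega\cap\RR$, so every point of $\Omega$ is such a root.
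  \item[(d)] Up to a nonzero constant factor, \eqref{eq:curve} is the
    determinant of the tridiagonal matrix~\eqref{eq:T}.
  \end{enumerate}
\end{theoremstar}

\section{The binomial coefficient basis}\label{sec:basis}

Since $d!\,b_k=(z+d-k)(z+d-k-1)\cdots(z-k+1)$, consecutive basis elements
satisfy
\begin{equation}\label{eq:step}
  (z+d-k)\,b_{k+1} \ = \ (z-k)\,b_k
  \qquad\text{for } 0\le k\le d-1 .
\end{equation}

\subsection{The non-real case}

For $0\le k\le d-1$, put
\[
  u_k \ = \ (z-k)(\bz+d-k) \ = \ s_k+i\,dy,
  \qquad\text{where}\quad
  s_k \ = \ (x-k)(x+d-k)+y^2 .
\]
On the upper half-plane $y>0$, the angles $\theta_k=\arg u_k\in(0,\pi)$
are continuous functions of~$z$, and so is their sum
\[
  \Theta \ = \ \theta_0+\dots+\theta_{d-1}.
\]

\begin{lemma}[cf.~{\cite[Section~3]{BD}}]\label{lem:angle}
  A point $z$ with $y>0$ is a root of some admissible polynomial if and
  only if $\Theta(z)\ge\pi$.
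\end{lemma}

\begin{proof}
  No $b_j$ vanishes at $z$, and $b_{k+1}/b_k=u_k/|z+d-k|^2$
  by~\eqref{eq:step}. Hence $b_j/b_0$ is a positive multiple of
  $e^{i\psi_j}$, where $\psi_j=\theta_0+\dots+\theta_{j-1}$ and
  $0=\psi_0<\dots<\psi_d=\Theta$. We must decide whether a nontrivial
  nonnegative combination of the $e^{i\psi_j}$ vanishes.

  If $\Theta<\pi$, none does, because
  $\Real e^{i(\psi_j-\Theta/2)}>0$ for all~$j$. If $\Theta\ge\pi$, choose
  $k$ with $\psi_k<\pi\le\psi_{k+1}$. Since
  $\psi_{k+1}-\psi_k=\theta_k<\pi$, we have $\psi_k>0$ and
  $\psi_{k+1}<2\pi$. Therefore the identity
  \[
    \sin(\psi_{k+1}-\psi_k)\,e^{i\psi_0}
    \ + \ (-\sin\psi_{k+1})\,e^{i\psi_k}
    \ + \ (\sin\psi_k)\,e^{i\psi_{k+1}} \ = \ 0
  \]
  has nonnegative coefficients, and the first one is positive.
\end{proof}

\subsection{The real case}

\begin{lemma}\label{lem:real}
  A real number $x$ is a root of some admissible polynomial if and only
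  if $-d\le x\le d-1$.
\end{lemma}

\begin{proof}
  All $b_j(x)$ are positive for $x>d-1$, and all have sign $(-1)^d$ for
  $x<-d$. Any other $x$ lies in $[k-d,k]$ for some $0\le k\le d-1$. Then
  $(k-x)\,b_k+(x+d-k)\,b_{k+1}$ is admissible, and it vanishes at $x$
  by~\eqref{eq:step}.
\end{proof}

\section{The bounding curve}\label{sec:curve}

We have $u_0\cdots u_{d-1}=(d!)^2\,b_d\,\overline{b_0}$, so that
$d!\,(d-1)!$ times the expression~\eqref{eq:curve} equals
\begin{equation}\label{eq:D}
  D \ := \ \frac{\Imag(u_0\cdots u_{d-1})}{dy}
  \ = \ e_{d-1}-(dy)^2\,e_{d-3}+(dy)^4\,e_{d-5}-\cdots .
\end{equation}
Here $e_m$ is the $m$-th elementary symmetric function of
$s_0,\dots,s_{d-1}$, and the right-hand side comes from expanding
$\prod_k(s_k+i\,dy)$. We read off two facts. First,
\begin{equation}\label{eq:lead}
  D \ = \ d\,(x^2+y^2)^{d-1}+\text{terms of lower total degree in $x,y$}.
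\end{equation}
The numerator of \eqref{eq:curve} has degree at most $d$ in each of $z$
and $\bz$, so \eqref{eq:lead} shows that $D$ has degree exactly $d-1$ in
each. Second, $D$ is invariant under $y\mapsto-y$, and also under
$x\mapsto-1-x$, which exchanges $s_k$ with $s_{d-1-k}$.

\subsection{The ovals}

\begin{proposition}\label{prop:ovals}
  Let $d\ge2$. There are smooth periodic functions
  $\rho_1>\dots>\rho_{d-1}>0$ on $\RR$ such that $\DD$ is the union of
  the nested ovals
  \[
    \big\{-\tfrac12+\rho_l(\phi)\,e^{i\phi}:\phi\in\RR\big\},
    \qquad l=1,\dots,d-1,
  \]
  and $\DD$ has no singular points. The closed region
  \[
    \Omega \ = \
    \big\{-\tfrac12+te^{i\phi}:\phi\in\RR,\ 0\le t\le\rho_1(\phi)\big\}
  \]
  enclosed by the outermost oval meets the upper half-plane in
  $\{\Theta\ge\pi\}$, and it meets the real axis in a subset of
  $[-d,d-1]$.
\end{proposition}

\begin{proof}
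  Let $g_\phi(t)=D(-\frac12+te^{i\phi})$. By \eqref{eq:lead} and the
  symmetries of $D$, this is an even polynomial in $t$ of degree $2d-2$,
  and $g_{\phi+\pi}=g_\phi$. We claim that it has $d-1$ distinct
  positive roots. We may assume $0\le\phi<\pi$.

  Suppose first that $\phi>0$. On the open ray
  $z=-\frac12+te^{i\phi}$, $t>0$, the polynomial $D$ is a positive
  multiple of $\sin\Theta$. As $t\to0$, each $u_k$ tends to the negative
  number $-(k+\frac12)(d-k-\frac12)$, so $\Theta\to d\pi$. As
  $t\to\infty$, each $u_k/t^2$ tends to $1$, so $\Theta\to0$. Hence
  $\Theta$ takes each of the values $\pi,2\pi,\dots,(d-1)\pi$ on the
  ray, which gives $d-1$ roots.

  Now let $\phi=0$. At the point $z=k\in\{0,\dots,d-1\}$ we have
  $y=s_k=0$, so by~\eqref{eq:D},
  \[
    D(k) \ = \ \prod_{\substack{0\le l\le d-1\\ l\ne k}}(k-l)(k+d-l).
  \]
  This has sign $(-1)^{d-1-k}$. Hence $D$ has a zero in each of the
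  intervals $(0,1),\dots,(d-2,d-1)$, and the claim follows.

  Call the roots just found $\rho_1(\phi)>\dots>\rho_{d-1}(\phi)$.
  Together with their negatives they are $2d-2$ distinct roots
  of~$g_\phi$. \emph{So these are all the roots, and they are simple.}
  By the implicit function theorem the $\rho_l$ are smooth, and they
  have period~$\pi$. At every point of $\DD$ the derivative of $D$ along
  the ray is nonzero, so the point is nonsingular. The endpoints of
  $\Omega\cap\RR$ are $-\frac12\pm\rho_1(0)$, which lie in $(d-2,d-1)$
  and $(-d,-d+1)$, respectively.

  Finally, return to a ray with $0<\phi<\pi$. It carries only $d-1$
  zeros of $D$, so $\Theta$ takes each of the values
  $\pi,\dots,(d-1)\pi$ exactly once. Let $t_0$ be the parameter at which
  $\Theta=\pi$. By continuity and the two limits, $\Theta>\pi$ for
  $t<t_0$ and $0<\Theta<\pi$ for $t>t_0$. In particular $D$ has no zero
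  beyond~$t_0$, so $t_0=\rho_1(\phi)$. Thus $\Theta\ge\pi$ if and only
  if $t\le\rho_1(\phi)$.
\end{proof}

\subsection{The determinant}

As in~\cite[Proposition~2.1 and Lemma~2.3]{Pfeifle}, set
\[
  p_k=|z-k|^2,\qquad r_k=|z+d-1-k|^2,\qquad q_k=p_k+r_k-d(d-1),
\]
and form the $(d-1)\times(d-1)$ matrix
\begin{equation}\label{eq:T}
  T \ = \
  \begin{pmatrix}
    -q_0 & p_1 & & \\
    r_0 & -q_1 & \ddots & \\
    & \ddots & \ddots & p_{d-2}\\
    & & r_{d-3} & -q_{d-2}
  \end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:det}
  We have $\det(-T)=D$, where the empty determinant is~$1$.
\end{lemma}

\begin{proof}
  We may assume $y\ne0$. Directly from the definitions,
  $|u_k|^2=p_kr_{k-1}$ and
  \[
    \overline{u_k}+u_{k+1} \ = \ s_k+s_{k+1}
    \ = \ 2(x-k)^2+2(d-1)(x-k)-(d-1)+2y^2 \ = \ q_k .
  \]
  So the products $U_m=u_0\cdots u_{m-1}$ satisfy
  \[
    U_{k+2} \ = \ (q_k-\overline{u_k})\,U_{k+1}
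    \ = \ q_k\,U_{k+1}-p_kr_{k-1}\,U_k
    \qquad\text{for } 0\le k\le d-2 .
  \]
  The coefficients are real, so the numbers $E_m=\Imag U_m/(dy)$ obey
  the same recursion, with $E_0=0$ and $E_1=1$. Expansion along the last
  row shows that this is the recursion for the leading principal minors
  of $-T$, with $E_{m+1}$ the minor of order~$m$. Hence
  $\det(-T)=E_d=D$.
\end{proof}

\subsection{Conclusion: the root locus}

\begin{theorem}\label{thm:main}
  Statements {\upshape(a)--(d)} of the Introduction hold for every
  $d\ge1$. In particular, the set of all roots of admissible polynomials
  is $\Omega\cup[-d,d-1]$.
\end{theorem}

\begin{proof}
  If $d=1$, then $D=1$ and admissible polynomials have only real roots,
  so (a) and~(b) are trivial. Let $d\ge2$. Then (a) is part of
  Proposition~\ref{prop:ovals}. That proposition and
  Lemma~\ref{lem:angle} give (b) in the upper half-plane. The lower
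  half-plane follows, because both $\Omega$ and the roots of a real
  polynomial are invariant under conjugation. For every $d$, part~(c)
  follows from Lemma~\ref{lem:real} and the inclusion
  $\Omega\cap\RR\subseteq[-d,d-1]$, and (d) is Lemma~\ref{lem:det}.
\end{proof}

\section{An application}\label{sec:application}

Braun and Develin~\cite[Conjecture~2.4]{BD} conjectured that the largest
imaginary part of a root of an admissible polynomial is attained by
$b_0+b_d$. K\"olbl~\cite{Kolbl} confirmed a special case, concerning
polynomials with all roots on the line $x=-\frac12$. We do not know of an
earlier proof of the general statement.

\begin{corollary}
  Let $\gamma$ be a root of $b_0+b_d$ of largest modulus. Then every
  root $z$ of an admissible polynomial satisfies
  $|\Imag z|\le|\Imag\gamma|$.
\end{corollary}

\begin{proof}
  We may assume $d\ge2$ and $y=\Imag z>0$. Taking all arguments in
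  $(0,\pi)$, we have $\theta_k=\arg(z-k)-\arg(z+d-k)$. Pairing the terms
  of $\Theta$ differently gives
  \begin{align*}
    \Theta(z) \ &= \ \sum_{k=0}^{d-1}\big(\arg(z-k)-\arg(z+k+1)\big)\\
    &= \ \sum_{k=0}^{d-1}
    \arg\Big((x+\tfrac12)^2+y^2-(k+\tfrac12)^2+i\,(2k+1)y\Big).
  \end{align*}
  For fixed $y$, each summand is largest at $x=-\frac12$. By
  Lemma~\ref{lem:angle}, $\Theta(-\frac12+iy)\ge\Theta(z)\ge\pi$, so
  $y\le h:=\rho_1(\pi/2)$ by Proposition~\ref{prop:ovals}.

  For each $k\ge0$, the difference $|z+k+1|-|z-k|$ has the sign of
  $x+\frac12$. Hence $|b_0|=|b_d|$ exactly on the line $x=-\frac12$, and
  this line contains all roots of $b_0+b_d$, as is known
  from~\cite[Section~2]{BD}. At $-\frac12+ih$ we have $\Theta=\pi$ and
  therefore $b_d/b_0=-1$. So this point is one of those roots, and
  $h\le|\Imag\gamma|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDDPS}
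{\sc M.~Beck, J.~A. De~Loera, M.~Develin, J.~Pfeifle, and R.~P. Stanley},
{\em Coefficients and roots of Ehrhart polynomials}, Contemp. Math., 374
(2005), pp.~15--36.

\bibitem{Braun}
{\sc B.~Braun}, {\em Norm bounds for Ehrhart polynomial roots}, Discrete
Comput. Geom., 39 (2008), pp.~191--193.

\bibitem{BD}
{\sc B.~Braun and M.~Develin}, {\em Ehrhart polynomial roots and
Stanley's non-negativity theorem}, Contemp. Math., 452 (2008),
pp.~67--78. Numbering as in \texttt{arXiv:math/0610399}.

\bibitem{HV}
{\sc J.~W. Helton and V.~Vinnikov}, {\em Linear matrix inequality
representation of sets}, Comm. Pure Appl. Math., 60 (2007),
pp.~654--674.

\bibitem{Kolbl}
{\sc M.~K\"olbl}, {\em Properties of Ehrhart polynomials whose roots lie
on the canonical line}, Integers, 25 (2025), Paper A68.

\bibitem{Pfeifle}
{\sc J.~Pfeifle}, {\em Gale duality bounds for roots of polynomials with
nonnegative coefficients}, J. Combin. Theory Ser. A, 117 (2010),
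pp.~248--271. Numbering as in \texttt{arXiv:0707.3010}.

\bibitem{Stanley}
{\sc R.~P. Stanley}, {\em Decompositions of rational convex polytopes},
Ann. Discrete Math., 6 (1980), pp.~333--342.

\end{thebibliography}

\end{document}
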